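\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\YB}{\mathcal{Y}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tx}{\widetilde{\mathbf{x}}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Highly conditional bases and superreflexivity]{Highly conditional bases in arbitrary Banach spaces and applications to the characterization of superreflexivity}
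\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp quantitative form of the theorem of Pe\l czy\'nski and Singer: every infinite-dimensional Banach space with a basis has, for each $\alpha<1$, a basis whose conditionality constants grow at least like $m^\alpha$. We also show that superreflexivity can be detected by bases of the space itself. A space with an unconditional basis, or with a basis and the uniform approximation property, fails to be superreflexive if and only if it has a basis whose conditionality constants grow linearly. A space with a greedy basis of fundamental function $\varphi$ fails to be superreflexive if and only if it has an almost greedy basis, of fundamental function equivalent to $\varphi$, whose conditionality constants have the largest possible order, $\log(1+\varphi(m))$. The proofs use a procedure for exchanging finite-dimensional complemented subspaces. In its full generality, the first result also uses the recent cotype--cotype theorem.
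\end{abstract}

\maketitle

\section{Introduction and background}\label{Introduction}

\noindent Let $\BB=(\xx_n)_{n=1}^\infty$ be a semi-normalized Schauder basis of a Banach space $\XX$, and let $S_A$ be the coordinate projection on a finite set $A\subseteq\NN$. The \textit{conditionality constants} of $\BB$ are
\[
k_m[\BB]=\sup_{|A|\le m}\Vert S_A\Vert,\qquad
L_m[\BB]=\sup_{A\subseteq[1,m]}\bigl\Vert S_A|_{\spn(\xx_1,\dots,\xx_m)}\bigr\Vert .
\]
We have $L_m[\BB]\le k_m[\BB]\lesssim m$, and either sequence is bounded exactly when $\BB$ is unconditional. If $\BB$ is almost greedy (see Section~\ref{AlmostGreedy}), then $k_m[\BB]\lesssim\log(1+m)$ \cite{DKK}. The following theorem collects what is known in general about the influence of $\XX$ on these constants.

\begin{theorem}[see \cite{PelSin,GG,James,AAGHR,AAWo}]\label{Previous}
Let $\XX$ be an infinite-dimensional Banach space.
\begin{itemize}
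\item[(a)] If $\XX$ has a basis, then it has a conditional basis.
\item[(b)] If $\XX$ is superreflexive, then each basis $\BB$ of $\XX$ satisfies $k_m[\BB]\lesssim m^\alpha$ for some $\alpha<1$. If $\BB$ is also almost greedy, then $k_m[\BB]\lesssim(\log(1+m))^\alpha$ for some $\alpha<1$.
\item[(c)] If $\XX$ is not superreflexive, then some subspace of $\XX$ has a basis $\BB$ with $L_m[\BB]\approx m$.
\end{itemize}
\end{theorem}

Part (a) gives no rate of growth, and part (c) gives no basis of $\XX$ itself. This leaves two questions. How conditional can a basis of a given space be? Does the failure of superreflexivity show in the bases of the whole space?

Both have been studied space by space. Garrig\'os and Wojtaszczyk \cite{GW} showed that every exponent $\alpha<1$ is needed in (b) for Hilbert space; see also \cite{Ansorena}. Albiac, Ansorena, Dilworth and Kutzarova raised in \cite{AADK} the problem of finding highly conditional bases in the space itself, and solved it for many classical spaces. In \cite{Garling} they proved that no Garling sequence space $g(\mathbf w,p)$ is superreflexive. They went on to show that $g(\mathbf w,p)$ has a basis with $L_m\approx m$ and an almost greedy basis with $L_m\approx\log(1+m)$. These constructions, like the recent one in \cite{AABB}, start from an infinite-dimensional complemented subspace whose structure is known. A general Banach space need not have one.

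We show that finite-dimensional information is enough. Our result for Schauder bases is the following.

\begin{theorem}\label{MainSchauder}
Let $\XX$ be an infinite-dimensional Banach space with a basis.
\begin{itemize}
\item[(a)] For every $0<\alpha<1$, $\XX$ has a basis $\BB$ with $L_m[\BB]\gtrsim m^\alpha$.
\item[(b)] If $\XX$ has trivial type, then it has a basis $\BB$ with $L_m[\BB]\approx m$.
\item[(c)] If $\XX$ is not reflexive, or if it has the uniform approximation property and is not superreflexive, then it has a basis $\BB$ with $k_m[\BB]\approx m$.
\end{itemize}
\end{theorem}

By Theorem~\ref{Previous}(b), part (a) is sharp in every superreflexive space. A non-superreflexive space with an unconditional basis has trivial type \cite[\S1.f]{LT2}, so we also obtain a converse to the theorem of Gurari\u\i, Gurari\u\i\ and James.

\begin{corollary}\label{Characterization}
Suppose that $\XX$ has an unconditional basis, or that it has a basis and the uniform approximation property. Then $\XX$ is superreflexive if and only if no basis $\BB$ of $\XX$ satisfies $k_m[\BB]\approx m$.
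\end{corollary}

For almost greedy bases we answer both questions in every space with a greedy basis. An almost greedy basis with fundamental function $\varphi$ always satisfies $k_m\lesssim\log(1+\varphi(m))$ (see Lemma~\ref{Upper}), so this is the rate to aim for.

\begin{theorem}\label{MainGreedy}
Let $\XX$ be a Banach space with a greedy basis whose fundamental function is $\varphi$.
\begin{itemize}
\item[(a)] For every $0<\alpha<1$, $\XX$ has an almost greedy basis $\BB$ with fundamental function equivalent to $\varphi$ and $L_m[\BB]\gtrsim(\log(1+\varphi(m)))^\alpha$.
\item[(b)] $\XX$ has an almost greedy basis $\BB$ with fundamental function equivalent to $\varphi$ and $L_m[\BB]\approx\log(1+\varphi(m))$ if and only if $\XX$ is not superreflexive.
\end{itemize}
\end{theorem}

This removes the regularity assumptions on the weight from \cite[Theorem 3.2]{Garling}. It also applies to spaces, such as Tsirelson's, which contain no subsymmetric basic sequence.

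Two comments on the scope of these results are in order. First, parts (a) and (b) of Theorem~\ref{MainSchauder} use the cotype--cotype theorem of the recent preprint \cite{OpenAI}, stated in Section~\ref{Schauder}. It serves only to exclude a space of trivial type such that both $\XX$ and $\XX^*$ have finite cotype. Part (c), Corollary~\ref{Characterization} and Theorem~\ref{MainGreedy} do not depend on it. Second, we do not know whether Corollary~\ref{Characterization} holds for all spaces with a basis. A counterexample would have to be reflexive, have nontrivial type, and fail the uniform approximation property.

Section~\ref{Exchange} contains the exchange procedure. Theorem~\ref{MainSchauder} is proved in Section~\ref{Schauder}, and Theorem~\ref{MainGreedy} in Section~\ref{AlmostGreedy}.

Our terminology follows \cite{LT1,LT2}. The scalar field $\FF$ is real or complex. Bases are semi-normalized Schauder bases, and $(\xx_n^*)_{n=1}^\infty$ are the coordinate functionals of $(\xx_n)_{n=1}^\infty$. We put $\one_A=\sum_{n\in A}\xx_n$ and $\Vert f\Vert_\infty=\sup_n|\xx_n^*(f)|$. The operator $g\mapsto f^*(g)f$ is denoted by $f^*\otimes f$. The symbol $\lesssim$ means inequality up to a constant which may depend on the spaces and bases fixed at the outset, but not on the running indices, sets or vectors. We write $\approx$ when both $\lesssim$ and $\gtrsim$ hold.

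\section{Exchanging complemented subspaces}\label{Exchange}

\noindent Fix a basis $\BB=(\xx_n)_{n=1}^\infty$ of $\XX$ and a basis $\YB=(\yy_j)_{j=1}^\infty$ of another Banach space. Put $\YY_t=\spn(\yy_1,\dots,\yy_t)$. Given a finite-dimensional normed space $F$ and a finite set $B\subseteq\NN$, a \textit{$C$-copy of $F$ on $B$} is a pair of operators $J\colon F\to\XX$ and $Q\colon\XX\to F$ such that
\[
\Vert J\Vert,\Vert Q\Vert\le C,\qquad QJ=\Id_F,\qquad J=S_BJ,\qquad Q=QS_B.
\]
A copy on $B$ is also a copy on any larger finite set. We say that $\YB$ \textit{recurs} in $\BB$ if there is $C$ such that, for all $t,N\in\NN$, there is a $C$-copy of $\YY_t$ on a finite subset of $(N,\infty)$.

\begin{theorem}\label{Extension}
Suppose that $\YB$ recurs in $\BB$. Then $\XX$ has a basis $\tB$ such that, for every $m$, some $\lceil m/3\rceil$ consecutive vectors among its first $m$ are equivalent to $(\yy_j)_{j=1}^{\lceil m/3\rceil}$, with a constant independent of $m$. In particular, $L_m[\tB]\gtrsim L_{\lceil m/3\rceil}[\YB]$.
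\end{theorem}

The difficulty is that we have no basis for the complement of a copy of $\YY_m$, so we cannot simply split the copy off. Instead, we let it take the place of $m$ given vectors. The gap it leaves is filled with a more distant copy of $\YY_{m-1}$ and one of the displaced vectors. The new gap is filled in the same way, and after $m$ steps nothing is missing. The idea of borrowing finite-dimensional pieces from elsewhere in the space goes back to Johnson, Rosenthal and Zippin \cite{JRZ}; see also \cite{Lusky}.

A \textit{$C$-chain of length $m$} is a list of pairwise disjoint finite sets
\[
\sigma_1,\dots,\sigma_m,\ \tau_m,\dots,\tau_1,
\]
called its \textit{blocks} and always taken in this order, together with a $C$-copy $(J_B,Q_B)$ on each block $B$. The copy on $\sigma_j$ is a copy of $\FF$, and the copy on $\tau_t$ is a copy of $\YY_t$. We write
\[
v_j=J_{\sigma_j}(1),\quad v_j^*=Q_{\sigma_j},\quad
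u_{t,j}=J_{\tau_t}(\yy_j),\quad u_{t,j}^*=\yy_j^*\circ Q_{\tau_t}
\]
for $1\le j\le t\le m$, and we require that
\begin{equation}\label{eq:chain}
\Bigl\Vert\sum_{i=1}^j v_i^*\otimes v_i\Bigr\Vert\le C,\qquad 1\le j\le m.
\end{equation}
These vectors and functionals form a biorthogonal system. Let $\rho$ be the permutation of the vectors whose cycles are
\[
v_j\mapsto u_{m,j}\mapsto u_{m-1,j}\mapsto\dots\mapsto u_{j,j}\mapsto v_j,\qquad 1\le j\le m.
\]
Replacing each pair $(z,z^*)$ with $(\rho z,(\rho z)^*)$ turns $J_B$ and $Q_B$ into operators $J'_B$ and $Q'_B$. Explicitly, $J'_{\sigma_j}(1)=u_{m,j}$, $Q'_{\sigma_j}=u_{m,j}^*$, and
\[
J'_{\tau_t}\Bigl(\sum_{j\le t}a_j\yy_j\Bigr)=J_{\tau_{t-1}}\Bigl(\sum_{j<t}a_j\yy_j\Bigr)+a_tv_t,\qquad
Q'_{\tau_t}=Q_{\tau_{t-1}}+v_t^*\otimes\yy_t,
\]
where $J_{\tau_0}$ and $Q_{\tau_0}$ are null. Since $\YB$ is a basis, the norms of $J'_B$ and $Q'_B$ are bounded in terms of $C$ and $\YB$ only. The same then holds for
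\[
M_B=(J'_B-J_B)Q_B,\qquad N_B=J_B(Q'_B-Q_B).
\]

Suppose now that we have a sequence of $C$-chains whose blocks are all pairwise disjoint. Let $Z$ be the set of all their vectors $v_j$ and $u_{t,j}$. The linear span $\XX_0$ of $\BB$ is the direct sum of $\spn(Z)$ and the space $\{f\in\XX_0\colon z^*(f)=0\text{ for all }z\in Z\}$. Let $U$ be the linear bijection of $\XX_0$ which acts as $\rho$ on $Z$ and as the identity on the second summand. In general $U$ is unbounded. Set
\[
\tx_n=U(\xx_n),\qquad \tx_n^*=\xx_n^*\circ U^{-1},\qquad \tS_A=\sum_{n\in A}\tx_n^*\otimes\tx_n .
\]

\begin{lemma}\label{Lemma:Exchange}
The system $(\tx_n,\tx_n^*)_{n=1}^\infty$ is biorthogonal, both of its sequences are bounded, and $(\tx_n)_{n=1}^\infty$ spans $\XX_0$. Moreover:
\begin{itemize}
\item[(a)] If $n$ lies in no block, then $\tx_n=\xx_n$ and $\tx_n^*=\xx_n^*$. If $n$ lies in a block $B$, then $\tx_n=(\Id+M_B)\xx_n$ and $\tx_n^*=\xx_n^*(\Id+N_B)$. Thus
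\[
\tS_A=(\Id+M_B)S_A(\Id+N_B),\qquad A\subseteq B.
\]
\item[(b)] If $W$ is the union of an initial segment of the blocks of a chain, then $\Vert\tS_W-S_W\Vert\lesssim1$. If $W$ is the union of all its blocks, then $\tS_W=S_W$.
\item[(c)] For each chain of length $m$ and each $t\le m$, there are a finite set $A$ and a nonzero $f\in\spn(\tx_n\colon n\in\sigma_1\cup\dots\cup\sigma_t)$ with $\Vert\tS_Af\Vert\ge C^{-2}L_t[\YB]\,\Vert f\Vert$.
\end{itemize}
\end{lemma}

\begin{proof}
If $z$ runs over the vectors of $Z$ supported on $B$, then
\[
M_B=\sum_z z^*\otimes(\rho z-z),\qquad N_B=\sum_z((\rho z)^*-z^*)\otimes z.
\]
Evaluating on both summands of $\XX_0$ gives $U=\Id+\sum_BM_B$ and $U^{-1}=\Id+\sum_BN_B$. Since $M_B=M_BS_B$ and $N_B=S_BN_B$, we obtain (a) and the first assertion.

Using $Q_BJ_B=\Id$, we get
\[
\tS_B-S_B=M_B+N_B+M_BN_B=J'_BQ'_B-J_BQ_B.
\]
Adding these identities along a chain of length $m$, we see that $\tS_W-S_W$ equals
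\[
\sum_{i\le j}(u_{m,i}^*\otimes u_{m,i}-v_i^*\otimes v_i)
\quad\text{or}\quad
\sum_{i<t}(u_{t-1,i}^*\otimes u_{t-1,i}-v_i^*\otimes v_i),
\]
according as the last block in $W$ is $\sigma_j$ or $\tau_t$. The terms in $u$ add up to a partial sum projection of $\YB$ composed with the two operators of a copy. The terms in $v$ are controlled by \eqref{eq:chain}. For $t=1$ the sum is empty. This proves (b).

For (c), let $y=\sum_{j\le t}a_j\yy_j\ne0$ and $G\subseteq[1,t]$ attain $L_t[\YB]$. Take $f=J_{\tau_m}y=U(\sum_{j\le t}a_jv_j)$ and $A=\bigcup_{j\in G}\sigma_j$. Then $\tS_Af=J_{\tau_m}(\sum_{j\in G}a_j\yy_j)$, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Extension}]
We partition $\NN$ recursively into consecutive intervals $P_1<R_1<P_2<R_2<\cdots$, so that $P_k\cup R_k$ is the union of the blocks of a chain of length $m_k=|P_k|$. Put $m_1=1$ and $m_{k+1}=\max R_k$. The blocks $\sigma_j$ of the $k$th chain are the singletons $\{n\}$, $n\in P_k$, in increasing order, with $v_j=\xx_n$ and $v_j^*=\xx_n^*$. Then \eqref{eq:chain} holds because $\BB$ is a basis. Since $\YB$ recurs in $\BB$, we may choose $\tau_{m_k}<\dots<\tau_1$ to be consecutive intervals following $P_k$. Their union is $R_k$.

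Let $\tB$ be the system $(\tx_n)_{n=1}^\infty$ with its indices listed in the order
\begin{equation}\label{eq:order}
P_1,\ P_2,\ R_1,\ P_3,\ R_2,\ P_4,\ R_3,\ \dots,
\end{equation}
each interval being run through increasingly. An initial segment of this list has the form $W\cup A$, where $A$ is a subinterval of one block and $W$ is a disjoint set which is a union of blocks. The set $W$ is a union of at most two intervals. It contains an initial segment of the blocks of each chain, and this segment is empty or complete for all but at most two chains. By Lemma~\ref{Lemma:Exchange}, the operators $\tS_W+\tS_A$ are uniformly bounded. Hence $\tB$ is a basis of $\XX$.

The vectors $(\tx_n)_{n\in P_k}$ are $(u_{m_k,j})_{j=1}^{m_k}$, which are uniformly equivalent to $(\yy_j)_{j=1}^{m_k}$. Let $m\ge2$. If the $m$th index in \eqref{eq:order} is the $t$th element of $P_{k+1}$, then $m\le2m_k+t$, so $\max\{m_k,t\}\ge m/3$. If it lies in $R_k$, then all of $P_{k+1}$ has already been listed, and $m\le2m_{k+1}$. In either case we find the required vectors.
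\end{proof}

\section{Conditional bases in arbitrary Banach spaces}\label{Schauder}

\noindent We will apply Theorem~\ref{Extension} to three classical bases. The one in Hilbert space is a variant of Babenko's example (cf.\ \cite{GW}).

\begin{lemma}\label{Models}
Let $p\in\{1,2,\infty\}$ and $0<\alpha<1$. There is a basis $\YB$ such that $\YY_t$ is isometric to $\ell_p^t$ for every $t$, and such that $L_m[\YB]\gtrsim m$ if $p\ne2$ and $L_m[\YB]\gtrsim m^\alpha$ if $p=2$.
\end{lemma}

\begin{proof}
For $p=\infty$ take the basis $\yy_j=\ee_1+\dots+\ee_j$ of $c_0$ and the vector $\sum_{j\le m}(-1)^j\yy_j$. For $p=1$ take the basis $\yy_1=\ee_1$, $\yy_j=\ee_j-\ee_{j-1}$ of $\ell_1$ and the vector $\sum_{j\le m}\yy_j$. Both vectors have norm one, and their projections on the odd indices have norm at least $m/2$.

For $p=2$, the function $\omega(\theta)=|\tan(\theta/2)|^\alpha$ is an $A_2$ weight on the circle. By \cite{HMW}, $(\cos j\theta)_{j=0}^\infty$ is a basis of $L_2((0,\pi),\omega)$. The Dirichlet kernel $D(\theta)=\frac12+\sum_{j=1}^{m-1}\cos j\theta$ satisfies $|D(\theta)|\lesssim\min\{m,1/\theta\}$, and $D(\theta)\gtrsim m$ for $\theta\le1/m$. Hence $\Vert D\Vert^2\lesssim m^{1-\alpha}$ and $\Vert D(\pi-\cdot)\Vert^2\gtrsim m^{1+\alpha}$. Since $D(\pi-\cdot)$ is the difference of two coordinate projections of $D$, we get $L_m[\YB]\gtrsim m^\alpha$.
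\end{proof}

We say that $\XX$ contains \textit{uniformly complemented copies of $\ell_p^n$} if the identities of the spaces $\ell_p^n$, $n\in\NN$, factor through $\XX$ with uniformly bounded norms. Such copies can be pushed along any basis.

\begin{lemma}\label{Tails}
Suppose that $\XX$ contains uniformly complemented copies of $\ell_p^n$, and that $\YY_t$ is isometric to $\ell_p^t$ for all $t$. Then $\YB$ recurs in every basis of $\XX$.
\end{lemma}

\begin{proof}
Fix $t,N\in\NN$ and $\delta>0$. Take $J_0\colon\ell_p^n\to\XX$ and $Q_0\colon\XX\to\ell_p^n$ of norm at most $C$ with $Q_0J_0=\Id$. If $n$ is large, compactness gives distinct $i_1,\dots,i_{2t}$ such that the vectors $S_{[1,N]}J_0\ee_{i_j}$ are within $\delta/t$ of one another. Define
\[
J_1\ee_j=J_0(\ee_{i_{2j}}-\ee_{i_{2j-1}}),\qquad Q_1f=(\ee_{i_{2j}}^*(Q_0f))_{j=1}^t .
\]
Then $Q_1J_1$ is the identity of $\ell_p^t$ and $\Vert S_{[1,N]}J_1\Vert\le\delta$. Pick $B=(N,N']$ with $\Vert J_1-S_BJ_1\Vert\le2\delta$. For small $\delta$, the operator $T=Q_1S_BJ_1$ has an inverse of norm at most $2$. The pair $(S_BJ_1,T^{-1}Q_1S_B)$ is a copy of $\ell_p^t$ on $B$, with a constant independent of $t$ and $N$.
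\end{proof}

We need the following facts from the local theory.
\begin{itemize}
\item A space without finite cotype contains the spaces $\ell_\infty^n$ uniformly \cite{MP}.
\item A space is $K$-convex if and only if it has nontrivial type \cite{Pisier}. If it is also infinite-dimensional, then it contains uniformly complemented copies of $\ell_2^n$ \cite{FT}.
\item The \textit{cotype--cotype theorem} \cite{OpenAI}: a real Banach space with the approximation property is $K$-convex if and only if both it and its dual have finite cotype.
\end{itemize}
The last statement applies to complex spaces by passing to the underlying real space.

\begin{proof}[Proof of Theorem~\ref{MainSchauder}(a) and (b)]
If $\XX$ does not have finite cotype, then it contains the spaces $\ell_\infty^n$ uniformly, and they are uniformly complemented by the Hahn--Banach theorem. If $\XX^*$ does not have finite cotype, the embeddings of $\ell_\infty^n$ into $\XX^*$ are adjoints of uniformly bounded and uniformly open maps from $\XX$ onto $\ell_1^n$. Lifting the unit vectors, we get uniformly complemented copies of $\ell_1^n$ in $\XX$. In both cases, Lemmas~\ref{Models} and~\ref{Tails} and Theorem~\ref{Extension} give a basis of $\XX$ with $L_m\approx m$.

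In the remaining case $\XX$ has nontrivial type by the cotype--cotype theorem. It therefore contains uniformly complemented copies of $\ell_2^n$, and the same results give a basis with $L_m\gtrsim m^\alpha$.
\end{proof}

A non-superreflexive space with an unconditional basis falls under one of the first two cases \cite[\S1.f]{LT2}, so \cite{OpenAI} is not needed for it.

We turn to part (c), which deals with non-superreflexive spaces that may have nontrivial type. Say that a basis has \textit{long bounded runs} if there is $C$ such that, for all $m,N\in\NN$, there are successive block vectors $w_1,\dots,w_m$ supported on $(N,\infty)$ with
\[
\Vert w_j\Vert\ge1/C,\qquad\Vert w_1+\dots+w_j\Vert\le C,\qquad 1\le j\le m.
\]
The next lemma adapts to bases of the whole space the kind of argument used for basic sequences in \cite{AAWo}.

\begin{lemma}\label{Runs}
If some basis of $\XX$ has long bounded runs, then $\XX$ has a basis with $k_m\approx m$.
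\end{lemma}

\begin{proof}
Concatenate runs, two of each length. By Zippin's lemma \cite{Zippin}, the resulting block basic sequence is a subsequence of a basis $(\xx_n)_{n=1}^\infty$ of $\XX$. Partition $\NN$ into intervals $G_1<G_1'<G_2<G_2'<\cdots$ so that $G_m$ contains the indices $p_1<\dots<p_m$ of one run of length $m$, and $G'_m$ contains the indices $q_1<\dots<q_m$ of the other. We make three changes for each $m$.

First, replace $\xx_{q_j}$ with $s_j=\sum_{i\le j}\xx_{q_i}$. The new functionals are $s_j^*=\xx_{q_j}^*-\xx_{q_{j+1}}^*$, where $\xx_{q_{m+1}}^*$ is read as $0$, and
\[
\sum_{i\le j}s_i^*\otimes s_i=\sum_{i\le j}\xx_{q_i}^*\otimes\xx_{q_i}-\xx_{q_{j+1}}^*\otimes s_j .
\]
Second, shuffle $G_m$ and $G'_m$, keeping the order of each, so that $q_j$ comes immediately after $p_j$. Third, replace each pair $(\xx_{p_j},s_j)$ with $(\xx_{p_j}+s_j,\xx_{p_j}-s_j)$.

Each change keeps the partial sum projections uniformly bounded, so we end up with a basis. The vector $f=\sum_{j\le m}\xx_{p_j}$ has norm at most $C$. Its coordinate projection on the $m$ vectors $\xx_{p_j}+s_j$ is $\frac12(f+\sum_{j\le m}s_j)$, at which $\xx_{q_1}^*$ takes the value $m/2$.
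\end{proof}

Recall that $\XX$ has the \textit{uniform approximation property} (UAP) if there are a constant $\lambda$ and a function $\kappa$ such that every finite-dimensional subspace $E\subseteq\XX$ is fixed pointwise by an operator on $\XX$ of norm at most $\lambda$ and rank at most $\kappa(\dim E)$.

After enlarging $\lambda$ and $\kappa$, we may ask in addition that the adjoint fix a given finite-dimensional subspace $G\subseteq\XX^*$, the rank being at most $\kappa(\dim E+\dim G)$. Indeed, $\XX^*$ has the UAP by a theorem of Heinrich \cite{Heinrich}. By local reflexivity, the operator that fixes $G$ can be taken to be an adjoint $T_2^*$. If $T_1$ fixes $E$, then $\Id-(\Id-T_2)(\Id-T_1)$ has both properties.

The UAP provides a substitute for the copies of Section~\ref{Exchange}, with commuting operators in place of partial sum projections.

\begin{lemma}\label{UAP}
Suppose that $\XX$ has a basis and the UAP, and is not superreflexive. There is $C$ such that for every $m$ we can find a finite-dimensional space $F$, operators $t_1,\dots,t_m$ on $F$, a vector $y\in t_m(F)$ and functionals $\gamma_1,\dots,\gamma_m\in F^*$, all of norm at most $C$, with the following properties, where $t_0=0$.
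\begin{itemize}
\item[(i)] $t_jt_k=t_kt_j=t_j$ whenever $j<k$.
\item[(ii)] $\gamma_kt_k=\gamma_k$, $\gamma_kt_{k-1}=0$ and $\gamma_k(y)=1/2$ for $1\le k\le m$.
\item[(iii)] For every $N\ge0$ there are an interval $B=(N,N']$ and operators $J=S_BJ\colon F\to\XX$ and $Q=QS_B\colon\XX\to F$, of norm at most $C$, such that $QJ$ is the identity on $t_m(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $N\in\NN$ and put $\Pi=\Id-S_{[1,N]}$. The space $\Pi(\XX)$ is not superreflexive. By James's criterion (see \cite[Chapter 11]{PisierBook}), for every $M$ there are $f_i=\Pi f_i$ in $\XX$ and $f_i^*=f_i^*\Pi$ in $\XX^*$, $1\le i\le M$, with norms bounded independently of $M$ and $N$, such that $f_j^*(f_i)$ equals $1/2$ if $j\le i$ and $0$ otherwise.

Start with $T_0=0$ and $I_0=[1,M]$. Suppose that we have an interval $I_{k-1}$ and an operator $T_{k-1}=\Pi T_{k-1}\Pi$ whose rank is bounded in terms of $k$ alone. Apply the pigeonhole principle to the restrictions to $T_{k-1}(\XX)$ of functionals $f_j^*$ with equally spaced indices. If $I_{k-1}$ is long, we find $j<j'$ in $I_{k-1}$ such that $j'-j\ge\varepsilon|I_{k-1}|$ and
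\[
g_k=f_j^*-f_{j'}^*\quad\text{satisfies}\quad\Vert g_kT_{k-1}\Vert\le1/N,
\]
where $\varepsilon>0$ depends only on $k$ and $N$. Put $I_k=[j,j')$. By the UAP, choose $T_k$ which fixes the range of $T_{k-1}$, and whose adjoint fixes $g_k$ and the range of $T_{k-1}^*$. We may replace $T_k$ with $\Pi T_k\Pi$. Its norm is bounded independently of $k$ and $N$, and its rank is bounded in terms of $k$.

If $M$ is large enough, this can be done for $k=1,\dots,m+1$. Then $T_jT_k=T_kT_j=T_j$ for $j<k$. For $f=f_i$ with $i\in I_{m+1}$ we have $g_k(f)=1/2$ for all $k$.

Now let $N$ vary. The spaces $F_N=T_{m+1}(\XX)$ have bounded dimension and contain the ranges of all the $T_k$. Along a subsequence there are a space $F$ and isomorphisms $J_N\colon F\to F_N$, with $\Vert J_N\Vert,\Vert J_N^{-1}\Vert\le2$, such that the limits
\[
t_k=\lim_NJ_N^{-1}T_kJ_N,\qquad\gamma_k=\lim_Ng_kJ_N,\qquad y'=\lim_NJ_N^{-1}T_{m+1}f
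\]
exist for $k\le m+1$. With $y=t_my'$, properties (i) and (ii) hold.

For (iii) it suffices to treat large $N$ in our subsequence. Pick $B=(N,N']$ with $\Vert J_N-S_BJ_N\Vert\le1/N$, and put $J=S_BJ_N$ and $Q'=J_N^{-1}T_{m+1}S_B$. As $N\to\infty$, $Q'J$ tends to $t_{m+1}$, which is the identity on $t_m(F)$. So, if $\pi_0$ is a fixed projection of $F$ onto $t_m(F)$, the operator $G=\Id+(Q'J-\Id)\pi_0$ tends to $\Id$. Take $Q=G^{-1}Q'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainSchauder}(c)]
By Lemma~\ref{Runs}, it is enough to find a basis with long bounded runs. A non-reflexive space with a basis has a basis which is not boundedly complete \cite{Zippin}, and such a basis has long bounded runs. So assume that $\XX$ has the UAP and is not superreflexive. We replace the permutations of Section~\ref{Exchange} with rotations.

Fix $m$ and apply Lemma~\ref{UAP}. Starting at any prescribed index, choose consecutive intervals $B_1<\dots<B_m<B_0$ with operators $J_k$ and $Q_k$ as in (iii). Let $\mathcal A$ be the commutative algebra generated by $t_1,\dots,t_m$, with no unit adjoined. We have $Q_iJ_j=0$ for $i\ne j$, and $Q_iJ_ia=a$ for $a\in\mathcal A$. Hence $(a_{ij})\mapsto\sum_{i,j}J_ia_{ij}Q_j$ is multiplicative on matrices over $\mathcal A$. Put $c_k=\cos(\pi t_k/2)$ and $s_k=\sin(\pi t_k/2)$, so that $c_k-\Id$ and $s_k$ lie in $\mathcal A$. Set $V_0=\Id$ and, for $1\le k\le m$,
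\[
V_k=\Id+J_k(c_k-\Id)Q_k+J_0(c_k-\Id)Q_0+J_0s_kQ_k-J_ks_kQ_0 .
\]
Changing the sign of $s_k$ gives the inverse of $V_k$. Thus $V_k$ and $V_k^{-1}$ are bounded independently of $k$ and $m$.

Let $1\le j<k$, and let $a$ be $c_j-\Id$ or $s_j$. By (i), $ac_k=\cos(\pi/2)a=0$. Therefore $aQ_0V_kS_{B_0}=ac_kQ_0=0$. Since also $Q_jV_kS_{B_0}=0$, we get $(V_j-\Id)V_kS_{B_0}=0$. In the same way, $S_{B_0}V_k^{-1}(V_j^{-1}-\Id)=0$. So $U_k=V_0V_1\cdots V_k$ satisfies
\begin{equation}\label{eq:rot}
U_kS_{B_0}=V_kS_{B_0},\qquad S_{B_0}U_k^{-1}=S_{B_0}V_k^{-1}.
\end{equation}

For $n$ in one of our intervals put $\tx_n=U_m\xx_n$. These vectors have the same span as the old ones, and their coordinate projections are $\tS_A=U_mS_AU_m^{-1}$. The operator $V_j$ involves only the coordinates in $B_j\cup B_0$. Hence \eqref{eq:rot} gives, for $1\le k\le m$,
\[
U_mS_{B_k}=V_{k-1}V_kS_{B_k},\qquad S_{B_k}U_m^{-1}=S_{B_k}V_k^{-1}V_{k-1}^{-1}.
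\]
It follows that the new vectors and functionals are uniformly bounded, and that $\Vert\tS_A\Vert\lesssim\Vert S_A\Vert$ whenever $A$ lies in one of $B_0,\dots,B_m$. Put $E_k=B_1\cup\dots\cup B_k$. Since $U_k$ commutes with $S_{E_k\cup B_0}$,
\begin{equation}\label{eq:rot2}
\tS_{E_k}=U_kS_{E_k}U_k^{-1}=S_{E_k\cup B_0}-V_kS_{B_0}V_k^{-1},
\end{equation}
and these operators are uniformly bounded too. Carrying out the construction for $m=1,2,\dots$ on consecutive stretches of $\NN$, we obtain a basis of $\XX$.

Finally, let $f=J_0y$ and $w_k=\tS_{B_k}f$ for $1\le k\le m$. The partial sums $\tS_{E_k}f$ are uniformly bounded. By \eqref{eq:rot2}, $Q_0\tS_{E_k}f=y-c_k^2y=s_k^2y$. With $s_0=0$, property (ii) yields
\[
\gamma_k(Q_0w_k)=\gamma_k(s_k^2y)-\gamma_k(s_{k-1}^2y)=1/2 .
\]
So $\Vert w_k\Vert\gtrsim1$, and the new basis has long bounded runs.
\end{proof}

\section{Conditional almost greedy bases in spaces with a greedy basis}\label{AlmostGreedy}

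\noindent We first recall the notions involved. The \textit{fundamental function} of a basis is $\varphi(m)=\sup_{|A|\le m}\Vert\one_A\Vert$. It is non-decreasing and subadditive, and $\varphi(m)/m$ is non-increasing \cite{DKKT}. The basis is \textit{democratic} if $\Vert\one_A\Vert\approx\varphi(|A|)$. A finite set $A$ is a \textit{greedy set} of $f$ if $|\xx_n^*(f)|\ge|\xx_k^*(f)|$ for all $n\in A$ and $k\notin A$. The basis is \textit{quasi-greedy} if $\Vert S_Af\Vert\lesssim\Vert f\Vert$ for all $f$ and all greedy sets $A$ of $f$. A basis is \textit{greedy} if and only if it is unconditional and democratic \cite{KT}, and \textit{almost greedy} if and only if it is quasi-greedy and democratic \cite{DKKT}. We take these characterizations as definitions.

The usual proof of the logarithmic bound gives the following.

\begin{lemma}[cf.\ {\cite[Lemma 8.2]{DKK}}]\label{Upper}
An almost greedy basis with fundamental function $\varphi$ satisfies $k_m\lesssim\log(1+\varphi(m))$.
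\end{lemma}

\begin{proof}
Let $\Vert f\Vert=1$ and $|A|\le m$. By \cite[Lemma 2.2]{DKKT} and democracy, $\lambda\varphi(|E|)\lesssim1$ whenever $|\xx_n^*(f)|\ge\lambda$ for all $n\in E$. By convexity, $\Vert g\Vert\lesssim\Vert g\Vert_\infty\,\varphi(|\supp g|)$ for finitely supported $g$. Hence $\Vert S_Ef\Vert\lesssim1$ if $\lambda\le|\xx_n^*(f)|\le2\lambda$ on $E$. The same bound holds if $E\subseteq A$ and $|\xx_n^*(f)|\le1/\varphi(m)$ on $E$. The set $A$ splits into $O(\log(1+\varphi(m)))$ sets of these two kinds.
\end{proof}

From now on $\BB$ is a greedy basis of $\XX$. After renorming and rescaling, we assume that it is normalized and $1$-unconditional. If $\varphi$ is bounded, then $\BB$ is equivalent to the unit vector basis of $c_0$ and Theorem~\ref{MainGreedy} is trivial. So we assume that $\varphi$ is unbounded. For $\ell\in\NN$, let $b_\ell$ be the least integer with $\varphi(b_\ell)\ge2^\ell$. Then $\varphi(b_\ell)\le2^{\ell+1}$.

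Following Dilworth, Kalton and Kutzarova \cite{DKK}, we will substitute the vectors of a conditional basis for averages over sets of growing size. In \cite{DKK,AADK} these averages span a complemented subspace of a space with a subsymmetric basis. Here they are uniformly complemented only in finite groups, and the chains of Section~\ref{Exchange} make up for this.

By the theorem of Brunel and Sucheston \cite{BS}, some subsequence $(\xx_{n_i})_{i=1}^\infty$ has a spreading model, which is $1$-subsymmetric. Put $\MM_k=\{n_i\colon i\ge k\}$, and call a finite set $A$ \textit{admissible} if $A\subseteq\MM_{|A|}$. We choose the subsequence so that $(\xx_n)_{n\in A}$ is $2$-equivalent to the first $|A|$ vectors of the spreading model whenever $A$ is admissible. Subsets of admissible sets are admissible. For a $1$-subsymmetric basis, averaging projections over successive sets have norm at most $2$ \cite[Proposition 3.a.4]{LT1}. Therefore
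\begin{equation}\label{eq:average}
\Bigl\Vert\sum_j\frac{1}{|A_j|}\Bigl(\sum_{n\in A_j}\xx_n^*(f)\Bigr)\one_{A_j}\Bigr\Vert\lesssim\Vert f\Vert
\end{equation}
whenever $A_1<A_2<\cdots$ have admissible union. Taking a single set, and using unconditionality and democracy, we get
\begin{equation}\label{eq:dual}
\sum_{n\in A}|\xx_n^*(f)|\lesssim\frac{|A|}{\varphi(|A|)}\Vert f\Vert,\qquad A\ne\emptyset\text{ admissible}.
\end{equation}

We say that a $C$-copy $(J,Q)$ of $F$ on $B$ has \textit{level} $\ell$ if $\Vert Jy\Vert_\infty\le2^{-\ell}\Vert y\Vert$ for all $y\in F$ and one of the following conditions holds:
\begin{itemize}
\item[(L1)] $\Vert Q\xx_n\Vert\le2^{-\ell}/b_\ell$ for all $n$;
\item[(L2)] $B\subseteq\MM_{b_\ell}$, and $\Vert Q\xx_n\Vert\le C\varphi(b_\ell)/b_\ell$ for all $n$.
\end{itemize}

\begin{lemma}\label{Flat}
There are $p\in\{1,2,\infty\}$ and $C$ such that, for all $t,\ell,N\in\NN$, there is a $C$-copy of $\ell_p^t$ of level $\ell$ on a finite subset of $(N,\infty)$. If $\XX$ is not superreflexive, we can take $p\ne2$.
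\end{lemma}

\begin{proof}
Put $\eta=2^{-\ell}/b_\ell$. By \cite[\S1.f]{LT2}, there are two possibilities. Either $\XX$ contains arbitrarily long disjointly supported normalized sequences almost isometric to the unit vector basis of $\ell_1$ or of $c_0$, or $\XX$ is superreflexive and satisfies an upper $r$-estimate and a lower $q$-estimate with $1<r\le q<\infty$. In the first situation we may take the vectors with finite supports in $(N,\infty)$. Thus one of the following cases occurs.

\textit{Case 1: there are arbitrarily long such sequences $(w_i)$ with $\Vert\sum_iw_i\Vert\le2$.} Since $\BB$ is democratic and $\varphi$ is unbounded, the number of $i$ with $\Vert w_i\Vert_\infty>\eta$ is bounded in terms of $\eta$. Discard these indices, and choose disjoint sets $G_1,\dots,G_t$, each consisting of $L\ge1/\eta$ of the remaining ones. Let $w_i^*$ be a norming functional of $w_i$ supported on $\supp(w_i)$. Then
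\[
J\ee_j=\sum_{i\in G_j}w_i,\qquad Qf=\Bigl(\frac1L\sum_{i\in G_j}w_i^*(f)\Bigr)_{j=1}^t
\]
define a $2$-copy of $\ell_\infty^t$ of level $\ell$, satisfying (L1).

\textit{Case 2: $\inf_m\varphi(m)/m>0$.} Take disjoint sets $A_1,\dots,A_t$ of cardinality $2^\ell$ whose union is an admissible subset of $\MM_{b_\ell}\cap(N,\infty)$. By \eqref{eq:dual},
\[
J\ee_j=2^{-\ell}\one_{A_j},\qquad Qf=\Bigl(\sum_{n\in A_j}\xx_n^*(f)\Bigr)_{j=1}^t
\]
define a copy of $\ell_1^t$ of level $\ell$, satisfying (L2), with a uniform constant.

\textit{Case 3: $\varphi(m)/m\to0$, and there are arbitrarily long such sequences $(w_i)$ with $\Vert\sum_ia_iw_i\Vert\ge\frac12\sum_i|a_i|$.} Pick $w^*$ of norm at most $2$ with $w^*(w_i)=1$ for all $i$. If $|w^*(\xx_n)|>\eta$ for $k$ indices $n$, then $\eta k\le2\varphi(k)$, so $k$ is bounded in terms of $\eta$. Discard the $w_i$ whose supports contain such an index, and choose $G_1,\dots,G_t$ as in Case 1. If $E_j=\bigcup_{i\in G_j}\supp(w_i)$, then
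\[
J\ee_j=\frac1L\sum_{i\in G_j}w_i,\qquad Qf=\bigl(w^*(S_{E_j}f)\bigr)_{j=1}^t
\]
define a $2$-copy of $\ell_1^t$ of level $\ell$, satisfying (L1).

\textit{Case 4: $\XX$ is superreflexive.} We use Rademacher vectors, as Tzafriri did in \cite{Tzafriri}. Democracy and the upper and lower estimates give $0<a<1$ such that
\begin{equation}\label{eq:regular}
(M/k)^{a}\lesssim\frac{\varphi(M)}{\varphi(k)}\lesssim(M/k)^{1-a},\qquad1\le k\le M.
\end{equation}
Let $B\subseteq(N,\infty)$ be admissible, with cardinality $M$ a multiple of $2^t$. Let $r_1,\dots,r_t\colon B\to\{-1,1\}$ be independent and symmetric for the uniform probability on $B$. For $y\in\ell_2^t$ put $h_y=\sum_jy_jr_j$, and define
\[
Jy=\frac{1}{\varphi(M)}\sum_{n\in B}h_y(n)\xx_n,\qquad
Qf=\Bigl(\frac{\varphi(M)}{M}\sum_{n\in B}r_j(n)\xx_n^*(f)\Bigr)_{j=1}^t .
\]
Then $QJ=\Id$. Let $\Vert y\Vert=1$ and $E_i=\{|h_y|>i\}$ for $i\ge0$. We have $|h_y|\le\sum_i\chi_{E_i}$, and $|E_i|\le4e^{-i^2/4}M$ by Hoeffding's inequality. By \eqref{eq:dual} and \eqref{eq:regular}, summing over the nonempty $E_i$,
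\begin{gather*}
\Bigl\Vert\sum_{n\in B}h_y(n)\xx_n\Bigr\Vert\le\sum_i\varphi(|E_i|)\lesssim\varphi(M),\\
\Bigl\Vert\sum_{n\in B}h_y(n)\xx_n^*\Bigr\Vert\lesssim\sum_i\frac{|E_i|}{\varphi(|E_i|)}\lesssim\frac{M}{\varphi(M)}.
\end{gather*}
So $J$ and $Q$ are uniformly bounded. Also, $\Vert Jy\Vert_\infty\le\sqrt t/\varphi(M)$ and $\Vert Q\xx_n\Vert\le\sqrt t\,\varphi(M)/M$. Both are at most $\eta$ when $M$ is large.
\end{proof}

\begin{proposition}\label{AGConstruction}
Let $\YB$ be a basis. Suppose there is $C$ such that, for all $t,\ell,N\in\NN$, there is a $C$-copy of $\YY_t$ of level $\ell$ on a finite subset of $(N,\infty)$. Then $\XX$ has an almost greedy basis $\tB$, with fundamental function equivalent to $\varphi$, such that for some $c>0$
\[
L_m[\tB]\gtrsim L_{\lceil c\log(1+\varphi(m))\rceil}[\YB],\qquad m\in\NN.
\]
\end{proposition}

\begin{proof}
\textit{Step 1: the chains.} We construct chains recursively, together with integers $0=j_0<j_1<\cdots$, where $j_1=1$. Each block $B$ lies to the right of the earlier ones and is assigned a level $\ell(B)$.

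Suppose that $j_k$ and the first $k-1$ chains have been chosen. The $k$th chain has length $j_k-j_{k-1}$. Its $\sigma$-blocks are successive sets $\sigma^j$, $j_{k-1}<j\le j_k$, with $|\sigma^j|=b_j$ and with admissible union $P_k$. On $\sigma^j$ we take the copy of $\FF$ given by
\[
J(1)=\frac{\one_{\sigma^j}}{\varphi(b_j)},\qquad Q=\frac{\varphi(b_j)}{b_j}\sum_{n\in\sigma^j}\xx_n^* .
\]
By \eqref{eq:average} and \eqref{eq:dual}, these copies have a uniform constant and satisfy \eqref{eq:chain}. The copy on $\sigma^j$ has level $j$, by (L2). Next we use the hypothesis to choose the $\tau$-blocks one after another. We give them strictly increasing levels, larger than $j_k$, so that
\begin{equation}\label{eq:sparse}
2^{\ell(\tau)}\ge\text{the total cardinality of all the $\tau$-blocks chosen before $\tau$}.
\end{equation}
Finally, we choose $j_{k+1}\ge2j_k$ larger than every level used so far, and such that $2^{j_{k+1}}$ is at least $k$ plus the total cardinality of the $\tau$-blocks of the first $k$ chains.

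The levels increase strictly along each chain, and those of the $k$th chain lie in $(j_{k-1},j_{k+1})$. There is at most one $\tau$-block of each level. Let $U$, $\tx_n$ and $\tS_A$ be as in Section~\ref{Exchange}.

\textit{Step 2: the ordering.} Let $R_k$ consist of the $\tau$-blocks of the $k$th chain, in their order, followed by the $k$th index that lies in no block, if there is one. Let $\tB$ be $(\tx_n)_{n=1}^\infty$ listed in the order \eqref{eq:order}. Since $\BB$ is unconditional, Lemma~\ref{Lemma:Exchange} shows, as in the proof of Theorem~\ref{Extension}, that $\tB$ is a basis of $\XX$.

Let $A$ consist of the first $m\ge b_1$ indices, and let $j$ be the largest integer with $\sigma^j\subseteq A$. The set $A$ meets $R_i$ only if $j_{i+1}\le j$, so these sets $R_i$ have at most $2^j$ elements altogether. Hence
\[
\varphi(m)\le2^j+\sum_{i\le j+1}\varphi(b_i)\le2^{j+4}.
\]
If $j_{k-1}<j\le j_k$, then $A$ contains the first $j-j_{k-1}$ blocks of the $k$th chain. For $k\ge2$ it also contains the $j_{k-1}-j_{k-2}\ge j_{k-1}/2$ $\sigma$-blocks of the previous chain. One of these two numbers is at least $j/3$. The estimate for $L_m[\tB]$ now follows from Lemma~\ref{Lemma:Exchange}(c).

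\textit{Step 3: cutting at a level.} For $\ell\in\NN$ we partition $\NN$ into three sets. Let $H_\ell$ be the $\tau$-block of highest level below $\ell$, or the empty set if there is none. Let $W_\ell$ be the union of the other blocks of level below $\ell$. Let $\Omega_\ell$ be the rest of $\NN$. We claim that, uniformly in $\ell$,
\begin{align}
&\varphi(|W_\ell|)\lesssim2^\ell,\quad\text{and}\quad\Vert Ug\Vert\lesssim2^\ell\Vert g\Vert_\infty\ \text{ if }\supp g\subseteq W_\ell;\label{eq:low}\\
&\Vert\tS_{W_\ell}\Vert\lesssim1;\label{eq:nest}\\
&\Vert Ug\Vert\lesssim\Vert g\Vert\ \text{ if }\supp g\subseteq\Omega_\ell\text{ and }|\supp g|\le b_\ell.\label{eq:high}
\end{align}

By \eqref{eq:sparse}, the sum of $\varphi(|B|)$ over the blocks $B\subseteq W_\ell$ is at most $2^\ell+\sum_{j<\ell}2^{j+1}$. Since $U$ acts as $\Id+M_B$ on each block, \eqref{eq:low} follows.

The blocks of level below $\ell$ form an initial segment of each chain, which is empty or complete for all but at most two chains. So both $\tS_{W_\ell\cup H_\ell}$ and $\tS_{H_\ell}$ are uniformly bounded by Lemma~\ref{Lemma:Exchange}. This gives \eqref{eq:nest}.

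For \eqref{eq:high}, since $U=\Id+\sum_B(J'_B-J_B)Q_B$, we have
\[
\Vert Ug-g\Vert\lesssim\sum_{\ell(B)\ge\ell}\ \sum_{n\in B}|\xx_n^*(g)|\,\Vert Q_B\xx_n\Vert .
\]
A block satisfying (L1) contributes at most $2^{-\ell(B)}\Vert g\Vert$, and there are at most two blocks of each level. Let $E$ be the part of $\supp g$ lying in the other blocks of this sum. They satisfy (L2), so $E\subseteq\MM_{b_\ell}$ and $E$ is admissible. If $E\ne\emptyset$, then \eqref{eq:dual} and the monotonicity of $\varphi(m)/m$ show that these blocks contribute at most a constant times
\[
\frac{\varphi(b_\ell)}{b_\ell}\,\frac{|E|}{\varphi(|E|)}\,\Vert g\Vert\le\Vert g\Vert .
\]

\textit{Step 4: $\tB$ is quasi-greedy.} Let $\Vert f\Vert=1$, put $a_n=\tx_n^*(f)$, and let $A$ be a nonempty greedy set of $f$ with respect to $\tB$. Put $\lambda=\min_{n\in A}|a_n|$. We will show that
\begin{equation}\label{eq:QG}
\Vert\tS_Af\Vert\lesssim1\qquad\text{and}\qquad\lambda\,\varphi(|A|)\lesssim1 .
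\end{equation}
If $\lambda=0$, then $\tS_Af=f$, so assume $\lambda>0$. Since $N_B=J_B(Q'_B-Q_B)$, there is a constant $C_1$ such that
\[
|a_n-\xx_n^*(f)|\le C_12^{-\ell},\qquad\ell\in\NN,\ n\in\Omega_\ell .
\]
Enlarge $C_1$ so that $\varphi(|E|)\le C_1\Vert\one_E\Vert$ for all finite $E$. Let $\ell$ be the least positive integer with $\lambda2^\ell>2C_1$. As $\lambda\lesssim1$, we have $\lambda2^\ell\lesssim1$. We prove \eqref{eq:QG} separately for the three parts of $A$.

For $n\in A\cap\Omega_\ell$ we have $|a_n-\xx_n^*(f)|\le|a_n|/2$, so $|a_n|\le2|\xx_n^*(f)|$. Thus $g=\sum_{n\in A\cap\Omega_\ell}a_n\xx_n$ has norm at most $2$, and
\[
\lambda\,\varphi(|A\cap\Omega_\ell|)\le2C_1<\lambda2^\ell .
\]
In particular $|A\cap\Omega_\ell|\le b_\ell$. By \eqref{eq:high}, $\tS_{A\cap\Omega_\ell}f=Ug$ has bounded norm.

If $H_\ell\ne\emptyset$, then $\sum_{n\in A\cap H_\ell}a_n\xx_n=S_{A\cap H_\ell}(\Id+N_{H_\ell})f$ has bounded norm. This gives $\lambda\varphi(|A\cap H_\ell|)\lesssim1$ and, on applying $\Id+M_{H_\ell}$, also $\Vert\tS_{A\cap H_\ell}f\Vert\lesssim1$.

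Lastly, $\lambda\varphi(|W_\ell|)\lesssim1$ by \eqref{eq:low}. Since $|a_n|\le\lambda$ outside $A$, the vector
\[
\tS_{A\cap W_\ell}f=\tS_{W_\ell}f-U\Bigl(\sum_{n\in W_\ell\setminus A}a_n\xx_n\Bigr)
\]
has bounded norm by \eqref{eq:low} and \eqref{eq:nest}. This proves \eqref{eq:QG}.

\textit{Step 5: $\tB$ is democratic.} Let $|A|=m\ge1$. The second estimate in \eqref{eq:QG}, applied to $U\one_A/\Vert U\one_A\Vert$, gives $\Vert U\one_A\Vert\gtrsim\varphi(m)$. Conversely, let $\ell$ be the least positive integer with $b_\ell\ge m$, so that $2^\ell\le2\varphi(m)$. Split $A$ along $\Omega_\ell$, $H_\ell$ and $W_\ell$. By \eqref{eq:high}, Lemma~\ref{Lemma:Exchange}(a) and \eqref{eq:low},
\[
\Bigl\Vert\sum_{n\in A}\tx_n\Bigr\Vert=\Vert U\one_A\Vert\lesssim\varphi(m)+\varphi(m)+2^\ell\lesssim\varphi(m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainGreedy}]
Take $p$ from Lemma~\ref{Flat}, and apply Proposition~\ref{AGConstruction} to the corresponding basis of Lemma~\ref{Models}. This proves (a). If $\XX$ is not superreflexive, then $p\ne2$, so $L_m[\tB]\gtrsim\log(1+\varphi(m))$. The reverse estimate is Lemma~\ref{Upper}. If $\XX$ is superreflexive, then $\log(1+\varphi(m))\approx\log(1+m)$ by \eqref{eq:regular}, and Theorem~\ref{Previous}(b) excludes this rate.
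\end{proof}

We end with two examples. Let $1\le p<\infty$, and let $\mathbf w=(w_j)_{j=1}^\infty$ be a non-increasing positive weight in $c_0\setminus\ell_1$ with $w_1=1$. The unit vector basis of $g(\mathbf w,p)$ is greedy, with fundamental function $(\sum_{j\le m}w_j)^{1/p}$, and the space is not superreflexive \cite[Theorem 1.2]{Garling}. The unit vector basis of Tsirelson's space $\mathcal T$ (see \cite[\S2.e]{LT1}) is unconditional and satisfies $\Vert\one_A\Vert\approx|A|$. So it is greedy, and $\mathcal T$ is not superreflexive. Theorem~\ref{MainGreedy} and Lemma~\ref{Upper} give the following.

\begin{corollary}
\begin{itemize}
\item[(a)] For all $p$ and $\mathbf w$ as above, $g(\mathbf w,p)$ has an almost greedy basis with fundamental function equivalent to $(\sum_{j\le m}w_j)^{1/p}$ and with $L_m\approx\log(1+\sum_{j\le m}w_j)$. No faster growth is possible for this fundamental function.
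\item[(b)] $\mathcal T$ has an almost greedy basis with fundamental function equivalent to $m$ and with $L_m\approx\log(1+m)$.
\end{itemize}
\end{corollary}

\end{document}
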